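\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{corB}{COROLLARY B}
\newtheorem*{thmC}{THEOREM C}
\newtheorem*{thmD}{THEOREM D}
\numberwithin{equation}{section}

\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Lin}{{\rm Lin}}
\newcommand{\HH}{{\rm H}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\oh}[2]{{\bf O}_{#1}(#2)}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\sbs}{\subseteq}

\title[Head characters in the character table]{Head Characters and Carter Subgroups in the Character Table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a Carter subgroup of a finite solvable group $G$. We show that the character table of $G$ determines the head characters, $|C|$ and $C/C'$ for a wide class of groups, which includes those of $p$-length one for the primes $p$ dividing both $|C|$ and $|G:C|$. For every solvable group, we construct a canonical bijection between the linear characters of $C$ and the head characters.
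\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite solvable group and let $C$ be a Carter subgroup of $G$, that is, a nilpotent subgroup equal to its own normalizer. (These exist and form one conjugacy class \cite{C61}.) Isaacs showed in \cite{Is22} that $C$ singles out a set $\HH(G)$ of exactly $|C:C'|$ irreducible characters of $G$, the {\sl head characters}. If $C$ is a Sylow $p$-subgroup, they are the characters of $p'$-degree, and Isaacs' count is then a case of the McKay equality.

Characters of $p'$-degree can be spotted in the first column of the character table. Head characters, on the other hand, are defined through $C$-invariant subnormal series and extensions of characters to subgroups, which the table does not record. In \cite{N25}, where he found their fields of values, Navarro asked whether the table detects $\HH(G)$, and whether it determines $|C|$, $|C:C'|$, or at least the primes dividing $|C|$. He also noted that no canonical bijection between $\HH(G)$ and the set $\Lin(C)$ of linear characters of $C$ was known. The first question is raised again in \cite{FGS25}. (For the analogous problem on Sylow normalizers, see \cite{NR16}.) Another proposed description of $\HH(G)$, as the set of irreducible characters with no zero on $C$, has been disproved by Hou \cite{H26}.

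We answer the questions on the character table affirmatively, except in the presence of one kind of chief factor. Let $V$ be a chief factor of $G$ whose order is a power of $p$. We say that $V$ is {\sl mixed} if $C/\cent CV$ is neither a $p$-group nor a $p'$-group. Recall that $C$ {\sl avoids} $V=M/N$ if $C\cap M\sbs N$.

\begin{thmA}
Let $G$ be a finite solvable group with Carter subgroup $C$.
\begin{enumerate}[\upshape (a)]
\item If $C$ avoids every mixed chief factor of $G$, then the character table of $G$ determines the set $\HH(G)$, the isomorphism type of $C/C'$, and the primes dividing $|C|$.
\item If $G$ has no mixed chief factor, then the table also determines $|C|$.
\end{enumerate}
\end{thmA}

The hypotheses are imposed on $G$ alone. We prove that any group with the same table as $G$ has the same rows as head characters, and the same invariants. The following consequence has a hypothesis that is easy to check.

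\begin{corB}
Let $G$ be a finite solvable group with Carter subgroup $C$. Assume that $G$ has $p$-length $1$ for each prime $p$ dividing both $|C|$ and $|G:C|$. Then the character table of $G$ determines $\HH(G)$, $|C|$ and $C/C'$. Moreover, the table of a solvable group tells whether this assumption holds.
\end{corB}

This applies to all groups with a Sylow tower, to all solvable groups with abelian Sylow subgroups, and to all solvable groups whose Carter subgroups are Hall subgroups. There is no bound on the Fitting height, nor on the number of primes dividing $|C|$.

In many cases the head characters are found by a simple sieve. If $N\nor G$ and $\chi,\chi'\in\Irr(G)$, write $\chi\sim_N\chi'$ when $[\chi_N,\chi'_N]\ne0$. This is an equivalence relation, and it is visible in the table.

\begin{thmC}
Let $G$ be a finite solvable group which has abelian Carter subgroups, or has $p$-length at most $1$ for all $p$. Let $G=N_0>N_1>\dots>N_r=1$ be a chief series. Put $\mathcal S_0=\Irr(G)$, and let $\mathcal S_i$ be the union of the $\sim_{N_i}$-classes of $\mathcal S_{i-1}$ of largest size. Then $\mathcal S_r=\HH(G)$. In particular, if two solvable groups with abelian Carter subgroups have the same character table, then their Carter subgroups are isomorphic.
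\end{thmC}

For example, in ${\rm SL}_2(3)$ the first step discards the character of degree $3$ and the other two steps discard nothing. Theorem C also applies to the counterexamples in \cite[Corollary 3.2]{H26}, which have abelian Carter subgroups.

Our proofs use a character correspondence which exists in every solvable group, and which supplies the bijection missing in \cite{N25}.

\begin{thmD}
Let $G$ be a finite solvable group with Carter subgroup $C$. There is a canonical bijection $\lambda\mapsto\chi_\lambda$ from $\Lin(C)$ onto $\HH(G)$. It commutes with Galois action, with isomorphisms of pairs $(G,C)$, and with multiplication by $\Lin(G)$. If $N\nor G$, then $N\sbs\ker\chi_\lambda$ if and only if $C\cap N\sbs\ker\lambda$. In this case $\chi_\lambda$ is the head character of $G/N$ attached to $\lambda\in\Lin(CN/N)$.
\end{thmD}

The existence of a bijection preserving fields of values is the main result of \cite{N25}. Arranz \cite{A26} has since shown that there is one which is equivariant for Galois and group automorphisms and yields isomorphic character triples. What Theorem D adds is a rule that involves no choices and is compatible with all quotients at once.

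We do not settle the questions on the character table for all solvable groups. The case that is left is described at the end of the paper.

\section{The key result}

Our notation is that of \cite{Is76}. From now on, $G$ is a finite solvable group and $C$ is a fixed Carter subgroup of $G$. For a prime $p$, we write $C=C_p\times C_{p'}$. Recall that $C$ is a Carter subgroup of every subgroup containing it, and that $CN/N$ is a Carter subgroup of $G/N$ for $N\nor G$.

We often use Gallagher's theorem and Glauberman's lemma \cite[6.17 and 13.8]{Is76}. If $K/L$ is abelian and $\theta\in\Irr(K)$, then $(\theta_L)^K=\sum_{\mu\in\Irr(K/L)}\theta\mu$. Hence $\Irr(K/L)$ permutes transitively the irreducible characters of $K$ over a given $\varphi\in\Irr(L)$, and the stabilizer of $\theta$ has order $[\theta_L,\theta_L]$.

A {\sl $C$-simple section} is a factor $K/L$, where $L\nor K$ are $C$-invariant subgroups of $G$ and $K/L$ is a chief factor of $KC$. It is an elementary abelian $p$-group on which $C$ acts irreducibly, so $C_p$ centralizes it. The first lemma is standard.

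\begin{lem}\label{basic}
\begin{enumerate}[\upshape (a)]
\item The group $C$ fixes at most one point of a transitive $G$-set.
\item Let $K/L$ be a $C$-simple section of $p$-power order. Then either $C$ centralizes $K/L$ and $KC=LC$, or else $\cent{K/L}{C_{p'}}=1$ and $K\cap LC=L$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $C$ fixes $\omega$ and $\omega^g$. Then $C$ and $C^{g^{-1}}$ are Carter subgroups of $G_\omega$, so $C^{g^{-1}}=C^u$ for some $u\in G_\omega$. Thus $ug\in C\sbs G_\omega$, and $\omega^g=\omega$.

If $C$ centralizes $K/L$, then $KC/L$ is nilpotent, and so it equals its Carter subgroup $LC/L$. Otherwise $\cent{K/L}{C_{p'}}$ is a proper $C$-submodule of $K/L$, and it is trivial. It contains $(K\cap LC)/L$, which is a $p$-subgroup of the nilpotent group $LC/L$.
\end{proof}

We call $K/L$ {\sl central} in the first case of (b), and {\sl eccentric} in the second. The next result follows from Lemma 2.1 and Theorem 3.1 of \cite{Is22}; see also \cite[Theorem 3.1]{A26}.

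\begin{thm}[Isaacs]\label{isaacs}
Let $L\nor K$ be $C$-invariant subgroups of $G$, with $K/L$ abelian and $K\cap LC=L$. Every $C$-invariant $\theta\in\Irr(K)$ lies over a unique $C$-invariant $\varphi\in\Irr(L)$, and every $C$-invariant $\varphi\in\Irr(L)$ lies under a unique $C$-invariant $\theta\in\Irr(K)$. Furthermore, $\theta$ extends to $KC$ if and only if $\varphi$ extends to $LC$.
\end{thm}

For a $C$-invariant subgroup $S$ of $G$, let
$$\EE(S)=\{\xi\in\Irr(SC)\mid \xi_S\in\Irr(S)\}.$$
Thus $\EE(1)=\Lin(C)$ and $\EE(G)=\Irr(G)$.

Let $K/L$ be as in Theorem \ref{isaacs}. We identify $KC/K$ with $LC/L$, and we view characters of this group as characters of $C$. Suppose that $\xi\in\EE(K)$ and $\psi\in\EE(L)$, and that $\xi_K$ lies over $\varphi=\psi_L$. By Gallagher's theorem, the part of $\xi_{LC}$ lying over $\varphi$ is
$$\Psi(\xi,\psi)\,\psi$$
for a unique character $\Psi(\xi,\psi)$ of $LC/L$. Its degree is $[\xi_L,\varphi]$, a divisor of $|K:L|$. For $\lambda\in\Lin(LC/L)$ we have
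\begin{equation}\label{twist}
\Psi(\xi\lambda,\psi)=\Psi(\xi,\psi)\lambda=\Psi(\xi,\psi\bar\lambda).
\end{equation}
This is the analog of the character $\Psi$ of \cite[Theorem 9.1]{Is73}. The device of passing to a normal subgroup inside $LC_p$, in the next proof, is borrowed from the proof of \cite[Theorem 2.3]{N25}.

\begin{lem}\label{scalar}
In this situation, assume that $K/L$ is a $p$-group centralized by $C_p$. Then the restriction of $\Psi(\xi,\psi)$ to $C_p$ is a multiple of a linear character.
\end{lem}

\begin{proof}
Let $P=LC_p$. Then $P\nor KC$ and $KP\cap PC=P(K\cap LC)=P$, so Theorem \ref{isaacs} applies to $KP/P$. If $\alpha\in\Irr(P/L)$ lies under $\Psi(\xi,\psi)$, then $\psi_P\alpha$ is a $C$-invariant irreducible constituent of $\xi_P$. Since $\xi_{KP}$ is irreducible and $C$-invariant, there is only one such $\alpha$.

Suppose that $\alpha$ is not linear. Then it is induced from a maximal subgroup of the $p$-group $P/L$, so $\alpha\lambda=\alpha$ for some $1\neq\lambda\in\Lin(P/L)$. View $\lambda$ as a character of $KP/K$. Both $\xi_{KP}$ and $\xi_{KP}\lambda$ are $C$-invariant and lie over $\psi_P\alpha$, so they are equal. As $\xi_K$ is irreducible, this contradicts Gallagher's theorem.
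\end{proof}

Let $K/L$ be an eccentric $C$-simple section of $p$-power order. We say that $\xi\in\EE(K)$ and $\psi\in\EE(L)$ are {\sl matched} if $\xi_K$ lies over $\psi_L$ and
$$C_p\sbs\ker\Psi(\xi,\psi),\qquad \det\Psi(\xi,\psi)=1.$$
The degree of $\Psi(\xi,\psi)$ is a power of $p$. By Lemma \ref{scalar}, exactly one of its products with a linear character of $LC/L$ satisfies these two conditions. It follows from Theorem \ref{isaacs} and (\ref{twist}) that matching defines a bijection
$$\iota_L^K:\EE(L)\to\EE(K).$$
If $K/L$ is central, then $KC=LC$ and $\EE(L)\sbs\EE(K)$, and we let $\iota_L^K$ be the inclusion.

Now let $S\sbs T$ be $C$-invariant subgroups of $G$, with $S$ subnormal in $T$. By refining the series of successive normal closures of $S$, we obtain a series $S=S_0<S_1<\dots<S_r=T$ with $C$-simple factors. Composing the maps just defined gives an injection
$$\iota_S^T:\EE(S)\to\EE(T).$$
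Notice that $\iota_S^T(\psi)_T$ lies over $\psi_S$.

\begin{thm}\label{key}
The map $\iota_S^T$ does not depend on the series.
\end{thm}

\begin{proof}
We use induction on $|T:S|$. Write $K=T$, and let $L_1$ and $L_2$ be the terms just below $K$ in two series. By induction we may assume that $L_1\ne L_2$ and that $S=L=L_1\cap L_2$. Then $K/L=V_1\times V_2$, where $V_i=L_i/L$ is $C$-simple, and $K/L_1\cong V_2$ and $K/L_2\cong V_1$ as $C$-modules. Let $V_i$ be a $p_i$-group. Fix $\psi\in\EE(L)$ and put
$$\varphi=\psi_L,\qquad \psi_i=\iota_L^{L_i}(\psi),\qquad \xi_i=\iota_{L_i}^K(\psi_i).$$
We must prove that $\xi_1=\xi_2$. This is clear if $V_1$ and $V_2$ are both central.

Suppose next that $V_1$ is eccentric and $V_2$ is central. Then $\xi_1=\psi_1$ and $\psi_2=\psi$. Let $\Psi=\Psi(\xi_1,\psi)$, computed for the section $L_1/L$. If $\nu\in\Irr(V_2)$ lies under $\Psi$, then $\psi_{L_2}\nu$ is a $C$-invariant irreducible constituent of $(\xi_1)_{L_2}$. By Theorem \ref{isaacs} for $K/L_2$, there is only one such $\nu$. If $p_2=p_1$, then $\nu=1$ because $C_{p_1}\sbs\ker\Psi$. If $p_2\ne p_1$, then $\nu^{\Psi(1)}=1$ because $\det\Psi=1$, and again $\nu=1$. Hence $\Psi\psi$ is also the part of $(\xi_1)_{LC}$ lying over $\psi_{L_2}$. So $\xi_1$ and $\psi$ are matched for $K/L_2$, and $\xi_1=\xi_2$.

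By symmetry, we may now assume that $V_1$ and $V_2$ are both eccentric. Then $C$ fixes no nontrivial element of $K/L$, and since $LC/L$ is nilpotent, $K\cap LC=L$. By Theorem \ref{isaacs}, $\xi_1$ and $\xi_2$ have the same restriction $\theta$ to $K$. Thus $\xi_2=\xi_1\lambda$ for some $\lambda\in\Lin(KC/K)$. Write $\Psi_i=\Psi(\xi_i,\psi)$ and $e=[\theta_L,\varphi]$, so that
$$\Psi_2=\Psi_1\lambda,\qquad \det\Psi_2=\lambda^e\det\Psi_1.$$
Let $\Omega_i$ be the set of irreducible characters of $L_i$ over $\varphi$ and under $\theta$. It contains $\eta_i=(\psi_i)_{L_i}$. The character
\begin{equation}\label{product}
\Psi(\xi_i,\psi_i)\Psi(\psi_i,\psi)
\end{equation}
has trivial determinant and is a summand of $\Psi_i$. It is equal to $\Psi_i$ if $|\Omega_i|=1$.

\medskip
\noindent{\sl Claim. If $|\Omega_1|>1$, then $V_2\cong\Irr(V_1)$ as $C$-modules and $e=|V_2|$. Also, writing $p=p_1=p_2$, the restriction of $\Psi_1$ to $C_{p'}$ is the permutation character on $V_2$.}
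\medskip

The stabilizers of $\eta_1$ in $K/L_1$ and in $\Irr(V_1)$ are $C$-invariant. They are proper subgroups since $|\Omega_1|>1$, and so they are trivial. Hence $\theta=(\eta_1)^K$ and $(\eta_1)_L=\varphi$. By the definition of matching, $\xi_1=(\psi_1)^{KC}$ and $(\psi_1)_{LC}=\psi$. Some conjugate $\eta_1^k$ with $k\in K-L_1$ lies over $\varphi$, and this $k$ fixes $\varphi$. So $\varphi$ is $K$-invariant, and $e=|V_2|$. Writing $\eta_1^k=\eta_1\mu_k$, we get an injective $C$-homomorphism $kL_1\mapsto\mu_k$ from $K/L_1$ into the simple module $\Irr(V_1)$. It is therefore an isomorphism.

Let $k\in L_2$ run over representatives of the $C$-orbits on $V_2$, and let $J_k=\cent{LC}{kL}$. Then $k$ normalizes $J_k$ and centralizes $J_k/L$. Mackey's formula gives
$$(\xi_1)_{LC}=\sum_k\big((\psi_{J_k})^k\big)^{LC}.$$
Since $k$ fixes $\varphi$, we have $(\psi_{J_k})^k=\psi_{J_k}\lambda_k$ for some $\lambda_k\in\Lin(J_k/L)$. Also $\lambda_k^p=1$, because $k$ fixes $\lambda_k$ and $k^p\in L$. Therefore $\Psi_1=\sum_k(\lambda_k)^{LC}$. As $C_p\sbs J_k$, the claim follows. Of course, it also holds with the indices interchanged.

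\medskip
Assume that $p_1\ne p_2$. By the claim, $\Psi_i$ is the character (\ref{product}) for both values of $i$. In particular $\lambda^e=1$. Write $e=e_1e_2$, where $e_i$ is a power of $p_i$. The restrictions of $\Psi_1$ and $\Psi_2$ to $C_{p_1}$ have the form $e_1\alpha$ and $e_1\beta$, where $\alpha$ and $\beta$ have degree $e_2$ and trivial determinant. Since $\beta=\alpha\lambda$, we see that $\lambda^{e_2}$ is trivial on $C_{p_1}$, and so is $\lambda$. Likewise $\lambda$ is trivial on $C_{p_2}$. Thus $\lambda=1$.

Finally, assume that $p_1=p_2=p$. By Lemma \ref{scalar}, $\Psi_i$ is homogeneous on $C_p$. Its summand (\ref{product}) has $C_p$ in its kernel, so $\Psi_i$ does too. Hence $\lambda$ is trivial on $C_p$. Since $e$ is a power of $p$, it remains to show that $\det\Psi_1=\det\Psi_2$ on $C_{p'}$. There are three cases.

If $|\Omega_1|=|\Omega_2|=1$, both determinants are trivial. If $|\Omega_1|>1$ and $|\Omega_2|>1$, they are the sign characters of the permutation actions on $V_2$ and on $V_1$. These agree, because $V_2\cong\Irr(V_1)$ and an automorphism has the same cycle type on $V_1$ and on $\Irr(V_1)$.

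In the last case, say that $|\Omega_1|>1$ and $|\Omega_2|=1$. Then $\det\Psi_2=1$, and we need $C_{p'}$ to act on $V_2$ by even permutations. This is clear if $p=2$, so let $p$ be odd. We have
$$|V_1|=|V_2|=e=[\theta_{L_2},\eta_2]\,[(\eta_2)_L,\varphi],$$
and each factor on the right is at most $|V_2|^{1/2}$. So $\varphi$ is fully ramified in $L_2$, and $V_2$ carries a nondegenerate $C$-invariant alternating form \cite[Section 2]{Is73}. Hence $C$ maps into ${\rm SL}(V_2)$. This group is generated by transvections, which have odd order, so it consists of even permutations.
\end{proof}

\section{Head characters}

We recall the definition from \cite{Is22} (see also \cite[Section 5]{FGS25}). A character $\chi\in\Irr(G)$ is a head character if there are a series $1=S_0<\dots<S_r=G$ with $C$-simple factors, and characters $\theta_i\in\Irr(S_i)$ ending with $\theta_r=\chi$, such that each $\theta_i$ extends to $S_iC$ and lies under the next one. By \cite[Theorem A]{Is22}, we have $|\HH(G)|=|C:C'|$.

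\begin{proof}[Proof of Theorem D]
Put $\chi_\lambda=\iota_1^G(\lambda)$. The restrictions $\theta_i=\iota_1^{S_i}(\lambda)_{S_i}$ show that $\chi_\lambda\in\HH(G)$. The map is injective, so it is onto $\HH(G)$, and by Theorem \ref{key} it depends only on $(G,C)$. Matched pairs are preserved by Galois action, by isomorphisms, and by multiplication by a linear character of $G$. This gives the three compatibility statements.

Let $N\nor G$, and use a series through $N$. If $C\cap N\sbs\ker\lambda$, then $\lambda$ extends to some $\hat\lambda\in\Lin(NC/N)$. A linear character is matched with its restriction, so $\iota_1^N(\lambda)=\hat\lambda$. The remaining steps of the series are those of $G/N$. Hence $N\sbs\ker\chi_\lambda$, and $\chi_\lambda$ is the character of $G/N$ attached to $\hat\lambda$. Conversely, suppose that $N\sbs\ker\chi_\lambda$, and let $\xi=\iota_1^N(\lambda)$. Then $\xi_N=1_N$, so $\xi$ is linear and $\xi=\iota_1^N(\xi_C)$. Thus $\lambda=\xi_C$ is trivial on $C\cap N$.
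\end{proof}

In order to locate $\HH(G)$ in the table, we descend a chief series. For $N\nor G$, define
$$\HH(G,N)=\iota_N^G(\EE(N)).$$
Then $\HH(G,G)=\Irr(G)$ and $\HH(G,1)=\HH(G)$. By Theorem \ref{key}, we have $\HH(G,N)\sbs\HH(G,M)$ whenever $N\sbs M$. All these sets contain $1_G$. Our task is to recognize $\HH(G,N)$ inside $\HH(G,M)$ when $M/N$ is a chief factor.

We fix some notation for the rest of this section. Let $V=M/N$ be a chief factor of $G$ of $p$-power order. Put
$$A=C_{p'},\qquad E/N=[V,A],\qquad \Gamma=MC.$$
Then $\Irr(M/E)$ is the group of $A$-invariant characters of $V$. Given $\chi\in\HH(G,M)$, write $\chi=\iota_M^G(\xi)$ with $\xi\in\EE(M)$. Then $\theta=\xi_M$ is a $C$-invariant irreducible constituent of $\chi_M$. Let
$$W=\{\mu\in\Irr(V)\mid\theta\mu=\theta\}.$$
This is a $C$-invariant subgroup of $\Irr(V)$.

\begin{lem}\label{criterion}
We have $\Gamma=EC$ and $E\cap NC=N$, so that $|M\cap NC:N|=|M:E|$. Moreover, the following are equivalent:
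$$\chi\in\HH(G,N),\qquad \cent WA=1,\qquad \cent WC=1.$$
\end{lem}

\begin{proof}
The $C$-composition factors of $M/E$ are central, so $MC=EC$. Since $A$ has no nontrivial fixed point on $E/N$, we have $E\cap NC=N$, and the $C$-composition factors of $E/N$ are eccentric. The index formula follows by comparing $|MC|$ and $|EC|$.

Now $\iota_N^E$ is a bijection, and $\iota_E^M$ is the inclusion $\EE(E)\sbs\EE(M)$. Hence $\chi\in\HH(G,N)$ if and only if $\theta_E$ is irreducible. We have
\begin{equation}\label{norm}
[\theta_E,\theta_E]=|W\cap\Irr(M/E)|=|\cent WA|.
\end{equation}
Finally, if the $p$-group $\cent WA$ is nontrivial, then $C_p$ has a nontrivial fixed point on it.
\end{proof}

For $\xi'\in\EE(M)$, with $\theta'=\xi'_M$, let $\Delta(\xi,\xi')$ be the part of $\bar\xi\xi'$ whose constituents have $E$ in their kernel. Its restriction to $M$ is
\begin{equation}\label{delta}
\Delta(\xi,\xi')_M=\sum_{\mu\in\Irr(M/E)}[\theta\mu,\theta']\,\mu,
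\end{equation}
which is multiplicity free. So if an irreducible constituent of $\Delta(\xi,\xi')$ lies over a $C$-invariant $\mu$, then that constituent is linear.

We have three tests for membership in $\HH(G,N)$. The first is a count.

\begin{pro}\label{count}
Assume that $C$ centralizes $M/E$. For $\chi\in\HH(G,M)$, let $c(\chi)$ be the number of $\chi'\in\HH(G,M)$ with $\chi'\sim_N\chi$. Then
$$c(\chi)=\frac{|\Lin(\Gamma/E)|}{|\cent WA|}.$$
In particular $c(\chi)\le c(1_G)$, with equality if and only if $\chi\in\HH(G,N)$.
\end{pro}

\begin{proof}
Let $\chi'=\iota_M^G(\xi')$ and $\theta'=\xi'_M$. We claim that $\chi'\sim_N\chi$ if and only if $[\theta_E,\theta'_E]\ne0$. One direction is clear, so suppose that $\chi'\sim_N\chi$. Then the $\Irr(V)$-orbits of $\theta$ and $\theta'$ are $G$-conjugate. Both orbits are $C$-invariant, so they coincide by Lemma \ref{basic}(a). Hence $\{\mu\in\Irr(V)\mid\theta\mu=\theta'\}$ is an $A$-invariant coset of the $p$-group $W$. By Glauberman's lemma it contains an $A$-invariant character, that is, a character of $M/E$. So $\theta'_E=\theta_E$, as claimed.

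By hypothesis, every $\mu\in\Irr(M/E)$ is $C$-invariant. By (\ref{delta}), all the irreducible constituents of $\Delta(\xi,\xi')$ are linear. Therefore
$$[\theta_E,\theta'_E]=\Delta(\xi,\xi')(1)=\sum_{\lambda\in\Lin(\Gamma/E)}[\xi\lambda,\xi'].$$
Thus $\chi'\sim_N\chi$ if and only if $\xi'$ lies in the $\Lin(\Gamma/E)$-orbit of $\xi$. This orbit is contained in $\EE(M)$. Taking $\xi'=\xi$ and using (\ref{norm}), we see that the stabilizer of $\xi$ has order $|\cent WA|$. This proves the formula. For $\chi=1_G$ we have $W=1$, and the last assertion follows from Lemma \ref{criterion}.
\end{proof}

The second test is a congruence.

\begin{pro}\label{congruence}
Assume that $C/\cent CV$ is a $p$-group, and let $\chi\in\HH(G,M)$. Then $[\chi_N,\chi_N]/[\chi_M,\chi_M]$ is an integer, and it is prime to $p$ if and only if $\chi\in\HH(G,N)$.
\end{pro}

\begin{proof}
Let $\mathcal O$ be the $G$-orbit of $\theta$, and let $f=[\chi_M,\theta]$. Put
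$$Y=\{\mu\in\Irr(V)\mid\theta\mu\in\mathcal O\}.$$
Then $[\chi_M,\chi_M]=f^2|\mathcal O|$, while
$$[\chi_N,\chi_N]=\sum_{\mu\in\Irr(V)}[\chi_M\mu,\chi_M]=f^2|\mathcal O||Y|.$$
So the quotient is $|Y|$. The group $C$ acts on $Y$ as a $p$-group. If $\mu\in Y$ is fixed by $C$, then $\theta\mu$ is a $C$-invariant member of $\mathcal O$, and $\theta\mu=\theta$ by Lemma \ref{basic}(a). Hence $|Y|\equiv|\cent WC|\pmod p$. Since $\cent WC$ is a $p$-group, Lemma \ref{criterion} finishes the proof.
\end{proof}

The third test tells us when there is nothing to discard.

\begin{pro}\label{avoid}
Suppose that every member of $\HH(G,M)$ with $N$ in its kernel has $M$ in its kernel. Then $\HH(G,N)=\HH(G,M)$. The hypothesis holds if $C$ avoids $V$.
\end{pro}

\begin{proof}
Suppose that $\chi\in\HH(G,M)-\HH(G,N)$. By Lemma \ref{criterion}, there is $1\ne\mu\in\cent WC$. By (\ref{delta}), $\Delta(\xi,\xi)$ has a linear constituent $\lambda$ with $\lambda_M=\mu$. Then $\iota_M^G(\lambda)$ is a member of $\HH(G,M)$ over $\mu$. Its kernel contains $N$ but not $M$, contrary to the hypothesis.

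If $C$ avoids $V$, then $E=M$ by Lemma \ref{criterion}. If $\chi\in\HH(G,M)$ has $N$ in its kernel, then $\theta$ is an $A$-invariant character of $V$. So $\theta=1_M$ and $M\sbs\ker\chi$.
\end{proof}

To compute $|C|$, we need to count all the $C$-invariant characters of $V$, including those that lie under no head character. We do this with the larger set $\HH(G,\cent GV)$. The character built in the proof is $p$-special in the sense of Gajendragadkar \cite{G79}, and the construction is the usual one.

\begin{pro}\label{order}
Assume that $N=1$ and that $C/\cent CV$ is a $p'$-group. Let $K=\cent GV$. Then $|C\cap V|$ is the number of $\sim_V$-classes in $\HH(G,K)$.
\end{pro}

\begin{proof}
Since $C_p\sbs K$, Lemma \ref{criterion} shows that $|C\cap V|$ is the number of $C$-invariant characters in $\Irr(V)$. By Lemma \ref{basic}(a), no two of these are $G$-conjugate. Each member of $\HH(G,K)$ lies over a $C$-invariant character of $K$. As $V$ is central in $K$, it lies over a $C$-invariant character of $V$. So it suffices to prove that every $C$-invariant $\mu\in\Irr(V)$ lies under a member of $\HH(G,K)$.

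Let $B$ be a Hall $p'$-subgroup of $KC$. Let $V=S_0<\dots<S_t=KC$ be a series whose factors are chief factors of $KC$. We construct $B$-invariant characters $\theta_i\in\Irr(S_i)$ over $\mu$, whose degrees and determinantal orders are powers of $p$. Start with $\theta_0=\mu$, which is $KC$-invariant.

If $S_{i+1}/S_i$ is a $p'$-group, then $S_{i+1}\sbs S_iB$, so $\theta_i$ is invariant in $S_{i+1}$. Let $\theta_{i+1}$ be its unique extension whose determinantal order is a power of $p$ \cite[6.28]{Is76}. This is $B$-invariant by uniqueness. If $S_{i+1}/S_i$ is a $p$-group, then Glauberman's lemma gives a $B$-invariant $\theta_{i+1}$ over $\theta_i$. Its degree is a power of $p$. So is its determinantal order, because its determinant restricts to a product of conjugates of $\det\theta_i$.

Now $\theta_t(1)$ is prime to $|KC:K|$, so $\theta_t\in\EE(K)$ by \cite[11.29]{Is76}. Then $\iota_K^G(\theta_t)$ is a member of $\HH(G,K)$ over $\mu$.
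\end{proof}

\section{The character table}

The table of $G$ displays the normal subgroups as unions of classes. It therefore determines their orders and inclusions, the tables of the quotients, solvability, the $p$-lengths, and the numbers $[\chi_N,\chi'_N]$ for $N\nor G$. It also determines the centralizer orders and the $p$-regular classes \cite[8.21]{Is76}. We need two more facts.

\begin{lem}\label{table}
\begin{enumerate}[\upshape (a)]
\item The table of $G$ determines $\cent GV$ for each chief factor $V$.
\item The table of $G$ and the subset $\HH(G)$ determine $C/C'$ up to isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), we may assume that $V$ is a minimal normal $p$-subgroup. Let $K=\cent GV$. If $x$ is $p$-regular, then $|\cent Gx|=|\cent Vx||\cent{G/V}{xV}|$ by coprime action. So the table tells whether $x\in K$, and it determines the normal subgroup $K_0$ generated by the $p$-regular elements of $K$. Now $K/K_0$ is a $p$-group and $\oh p{G/K}=1$. Hence $K/K_0=\oh p{G/K_0}$.

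For (b), let $n$ be even. By Theorem D (or by \cite[Theorem A]{N25}), the number of head characters with values in the $n$-th cyclotomic field is the number of $\lambda\in\Lin(C)$ with $\lambda^n=1$. Taking $n=2^a$ determines the Sylow $2$-subgroup of $\Lin(C)$. Taking $n=2q^a$ then determines its Sylow $q$-subgroup for each odd prime $q$.
\end{proof}

We can now prove Theorem A.

\begin{proof}[Proof of Theorem A]
Let $\tilde G$ be a group with the same table as $G$. Then $\tilde G$ is solvable; let $\tilde C$ be a Carter subgroup of it. We identify $\Irr(G)$ with $\Irr(\tilde G)$, and we write $\tilde N$ for the normal subgroup of $\tilde G$ corresponding to $N\nor G$. The hypotheses of (a) and (b) pass to quotients, and we use induction on $|G|$.

Assume the hypothesis of (a). Let $V=M/N$ be a chief factor of $p$-power order, and let $\tilde V=\tilde M/\tilde N$ and $K=\cent GV$. By Lemma \ref{table}(a), $\tilde K=\cent{\tilde G}{\tilde V}$. Since $K>1$, the inductive hypothesis shows that $|CK/K|$ and $|\tilde C\tilde K/\tilde K|$ have the same prime divisors. So $C$ induces a $p$-group on $V$ if and only if $\tilde C$ induces a $p$-group on $\tilde V$, and likewise for $p'$-groups.

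We claim that $\HH(G,N)=\HH(\tilde G,\tilde N)$ for all $N\nor G$. This is clear for $N=G$. Working downwards, we may assume that $\HH(G,M)=\HH(\tilde G,\tilde M)$, where $V=M/N$ is a chief factor of $p$-power order.

If $C$ induces a $p'$-group on $V$, then $C_p$ centralizes $V$, and Proposition \ref{count} applies to both groups. If $C$ induces a $p$-group on $V$, then Proposition \ref{congruence} applies to both groups. In either case, $\HH(G,N)$ and $\HH(\tilde G,\tilde N)$ are obtained from the same set of rows by the same test, and the test uses only the table. Otherwise $V$ is mixed, so $C$ avoids $V$, and $G$ satisfies the hypothesis of Proposition \ref{avoid}. That hypothesis only involves the set $\HH(G,M)$ and the table, so $\tilde G$ satisfies it too. Then
$$\HH(G,N)=\HH(G,M)=\HH(\tilde G,\tilde M)=\HH(\tilde G,\tilde N).$$
This proves the claim.

Taking $N=1$, we get $\HH(G)=\HH(\tilde G)$. By Lemma \ref{table}(b), $C/C'\cong\tilde C/\tilde C'$. A nilpotent group has the same prime divisors as its abelianization, so (a) is proved.

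Now assume the hypothesis of (b), and let $V$ be a minimal normal $p$-subgroup of $G$. By induction, $|CV/V|=|\tilde C\tilde V/\tilde V|$. If $C$ induces a $p$-group on $V$, then $V\sbs C$ and $\tilde V\sbs\tilde C$ by Lemma \ref{criterion}. If $C$ induces a $p'$-group on $V$, then $|C\cap V|=|\tilde C\cap\tilde V|$ by Proposition \ref{order} and the claim applied to $\cent GV$. In both cases $|C|=|\tilde C|$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Let $V=M/N$ be a chief factor of $p$-power order. If $p$ does not divide $|C|$, then $V$ is not mixed. If $p$ does not divide $|G:C|$, then $M\sbs NC$, so $C_{p'}$ centralizes $V$. In the remaining case $G$ has $p$-length $1$. Then $C_p\sbs\oh{p',p}G$, and this subgroup centralizes $V$ by \cite[A.13.8]{DH92}. So $G$ has no mixed chief factor, and Theorem A applies. A group with the same table has the same order, the same $p$-lengths, and Carter subgroups of order $|C|$. Hence it satisfies the assumption too.
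\end{proof}

\begin{proof}[Proof of Theorem C]
Let $V=N_{i-1}/N_i$, and use the notation of Section 3. If $G$ has $p$-length at most $1$, then $C_p$ centralizes $V$. If $C$ is abelian, then so is $EC/E$, which contains $M/E$ by Lemma \ref{criterion}. Either way $C$ centralizes $M/E$. By Proposition \ref{count} and induction on $i$, we have $\mathcal S_i=\HH(G,N_i)$ for all $i$. The final assertion follows from Lemma \ref{table}(b).
\end{proof}

We close with what remains open. Lemma \ref{criterion} holds in every solvable group. So the general problem of detecting $\HH(G)$ comes down to deciding from the table whether $\cent WC=1$, at a mixed chief factor $V$ that $C$ does not avoid. There $C_{p'}$ acts nontrivially on $V$, so the congruence of Proposition \ref{congruence} is not available. Also, $C_p$ may act nontrivially on $\cent V{C_{p'}}$, and then the proof of Proposition \ref{count} breaks down. We have neither a test for this case nor a counterexample.

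Theorem C also suggests a Carter analog of Brauer's question on abelian Sylow subgroups: does the table of a solvable group tell whether its Carter subgroups are abelian? By Theorem A, it does if there is no mixed chief factor, since then both $|C|$ and $|C:C'|$ are known.

\end{document}
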